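\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Def}[equation]{Definition}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathbb G}
\newcommand{\ol}{\overline}
\newcommand{\tp}{\tilde\pi}

\title[Periods of the $\theta_{10}$ packets]{Gross--Prasad periods of the $\theta_{10}$ Arthur packets: all inner forms and a local obstruction}
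\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for a representation in an Arthur packet of $\theta_{10}$ type on $SO(V)$, $\dim V=5$, to have a non-zero period against a cuspidal representation of $SO(U)$, $\dim U=4$. Neither space is assumed to be isotropic at any place.

Gurevich and Szpruch stated a criterion under isotropy assumptions. We show that it needs one further local condition, even for split groups. The same obstruction disproves their weak Ichino--Ikeda conjecture for non-tempered representations of $SO(n+1)\times SO(n)$, for every $n\ge4$.

The obstruction comes from a reducible big theta lift from $SL_2$ to $O(1,1)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a number field with ring of adeles $\A$, and let $[r]$ denote the irreducible $r$-dimensional representation of $SL_2(\C)$. A quadratic field extension $E/F$ and a character $\eta$ of $\A^\times E^\times\backslash\A_E^\times$ give an orthogonal representation $\rho_\eta=\Ind\eta$ of the Weil group of $F$. Then
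$$\Psi_{E,\eta}=\rho_\eta\boxtimes[2]$$
is a non-tempered Arthur parameter for the groups $SO(V)$ with $\dim V=5$. It is said to be of $\theta_{10}$ type. We determine exactly when a member of its packet has a non-zero Gross--Prasad period.

\subsection{The $A$-packets}
The packet lives on those $V$ whose even Clifford algebra is $M_2(D)$ for a quaternion algebra $D\supset E$. Let $H$ be the normalizer of $E^\times$ in $D^\times$. It is a form of $GO_2$, with a similitude character $\nu$ and a sign character $\sgn$. The members of the packet are theta lifts $\Pi(\tau)=\otimes_v\Pi(\tau_v)$, where $\tau_v$ is an irreducible constituent of $\Ind_{E_v^\times}^{H(F_v)}\eta_v$.

For split $V$ these representations go back to Howe and Piatetski-Shapiro \cite{HPS} and to Soudry \cite{S}. Gurevich and Szpruch \cite{GS} constructed them when $V$ is isotropic at every real place. The construction in Sections 5 and 7 covers all $V$.

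\subsection{The restriction problem}
Let $U\subset V$ be a non-degenerate hyperplane with discriminant algebra $K$. Then $SO(U)=G_U/\G_m$, where $G_U$ consists of the elements of $(D\otimes K)^\times$ whose reduced norm $\lambda$ lies in $\G_m$. The cuspidal spectrum of $SO(U)$ is spanned by restrictions of cuspidal representations of $(D\otimes\A_K)^\times$, see \cite{HS}. As in \cite{GS}, a cuspidal representation of $SO(U)$ will mean an irreducible summand of such a restriction. Characters are allowed when $U$ is anisotropic. The period is
$$P(\varphi,f)=\int_{SO(U)(F)\backslash SO(U)(\A)}\varphi(g)\ol{f(g)}\,dg .$$

For tempered representations, in any dimension, this period is the subject of the conjectures of Gross--Prasad \cite{GP} and Ichino--Ikeda \cite{II}. Gan and Gurevich \cite{GG} studied it for Saito--Kurokawa representations. Gan, Gross and Prasad \cite{GGP2} later gave a general framework for non-tempered parameters; see \cite{HK} for recent progress.

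For the $\theta_{10}$ packets, the main theorem of \cite[\S\S1, 17]{GS} asserts that $P$ is non-zero on $\Pi\boxtimes\ol\pi$ if and only if
\begin{equation}\label{old}
K\ne E\quad\text{and}\quad \Hom_{SO(U_v)}(\Pi_v,\pi_v)\ne0\ \text{ for all } v .
\end{equation}
It is assumed there that $V$ is isotropic at all real places and that $U$ is isotropic at all places. We remove both assumptions. We also find that (\ref{old}) is not sufficient, with or without them.

If $E_v\simeq K_v$, then $SO(U_v)$ is quasi-split. In that case let $I_v$ be the representation unitarily induced from the trivial character of a Borel subgroup.

\begin{Def}\label{exc}
A place $v$ is \emph{exceptional} for $(\Pi(\tau),\pi)$ if $E_v\simeq K_v$ and, for some character $\chi$ of $F_v^\times$ with $\chi^2=1$,
$$\pi_v\simeq(\chi\circ\lambda)\otimes I_v,\qquad \tau_v=(\chi\circ\nu)\otimes\sgn .$$
\end{Def}

\begin{Thm}\label{main}
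Let $\Pi=\Pi(\tau)$ be an automorphic member of the packet of $\Psi_{E,\eta}$ on $SO(V)$. Let $U\subset V$ be any non-degenerate hyperplane, and let $\pi$ be a cuspidal representation of $SO(U)(\A)$. Then $P$ is non-zero on $\Pi\boxtimes\ol\pi$ if and only if $(\ref{old})$ holds and no place is exceptional for $(\Pi,\pi)$.
\end{Thm}

Theorem \ref{explicit} gives the criterion in terms of Hecke characters. Theorem \ref{local} gives the local branching law behind it, at all places.

For Arthur parameters $\Psi_1,\Psi_2$ of $SO(V)$ and $SO(U)$, in any dimension, form the ratio of completed $L$-functions of the associated Langlands parameters
$$\mathcal L(s)=\frac{L(s+1/2,\Psi_1\times\Psi_2)}{L(s+1,\Psi_1,Ad)\,L(s+1,\Psi_2,Ad)} .$$
The weak Ichino--Ikeda conjecture of \cite[\S18]{GS} concerns cuspidal $\Pi\boxtimes\ol\pi$ all of whose local Hom spaces are non-zero. It predicts that $P\ne0$ if and only if $\mathcal L(0)\ne0$. Qiu \cite{Q} states the same expectation for Bessel periods, and proves it for the Saito--Kurokawa and $\theta_{10}$ packets on $SO(5)\times SO(2)$.

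\begin{Thm}\label{false}
Let $n\ge4$. There are quadratic spaces $U\subset V$ over $\Q$ of dimensions $n$ and $n+1$, and cuspidal representations $\Pi$ of $SO(V)(\A)$ and $\pi$ of $SO(U)(\A)$, such that
\begin{enumerate}
\item $\Hom_{SO(U_v)}(\Pi_v,\pi_v)\ne0$ for every $v$;
\item $\mathcal L(s)$ is holomorphic and non-zero at $s=0$;
\item $P$ vanishes on $\Pi\boxtimes\ol\pi$.
\end{enumerate}
For $n=4$ one can take both groups split, $\Pi$ of $\theta_{10}$ type and $\pi$ tempered.
\end{Thm}

Our method is the see-saw of \cite{GS}. The local Hom space is governed by the big theta lift of $\pi_v$, whereas the period only sees its irreducible quotient. These are asserted to be equal in \cite[\S6.3]{GS}. They differ for $I_v$, because the Jacquet module of the corresponding principal series of $SL_2$ is not semisimple. To avoid isotropy assumptions we obtain the Weil representation from a unitary group over $E$, an idea used by Ichino--Prasanna \cite{IP} and Chan \cite{Ch}.

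\begin{Remark}
When $V$ is definite at a real place, the packet and its automorphic realization are defined by theta lifting. We do not prove that they exhaust a near equivalence class. In each example of Theorem \ref{false}, another pair with the same parameters has a non-zero period. So these examples do not contradict the conjecture of \cite{GGP2} in the form quoted in \cite{HK}, which asks only for some member of the packet. References to \cite{GS} are to its arXiv version.
\end{Remark}

Sections 2 and 3 introduce the groups and their Weil representations. Section 4 treats the theta correspondence in rank one. Sections 5 and 6 contain the local packets and their restriction. The period is computed in Section 7. Theorem \ref{main} is proved in Section 8, and Theorem \ref{false} in Section 9.

\section{Hermitian spaces and unitary groups}

At archimedean places, representations are smooth Fr\'echet representations of moderate growth, and maps are continuous. A superscript $1$ denotes the kernel of the norm or of the similitude character. The word \emph{definite} always refers to a real place.

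\subsection{The spaces}
Write $D=E\oplus Ej$, with $jz=\bar zj$ for $z\in E$ and $j^2=b\in F^\times$. Fix $e\in E^\times$ of trace zero. The similitude character of $H$ is defined by $\bar heh=\nu(h)e$. Thus $\nu(z)=\Nm z$ and $\nu(j)=b$.

Let $K$ be a quadratic \'etale $F$-algebra. Put $L=E\otimes K$ and $D_K=D\otimes K$. Let $\sigma$ denote the conjugation of $E/F$ and also its $K$-linear extension to $L$. Note that $\eta^\sigma=\eta^{-1}$.

For $\delta\in K^\times$ we equip $W=D_K$ with the Hermitian forms
$$(x,y)_K=\delta x\bar y\in D_K,\qquad (x,y)=\tr_{K/F}(x,y)_K\in D .$$
Denote their similitude groups by $G_K$ and $G$, and both similitude characters by $\lambda$. The group $G_K=D_K^\times$ acts by $x\mapsto x\bar g$, and
$$G_U=\{g\in G_K:\lambda(g)\in\G_m\}\subset G .$$

\subsection{The unitary groups as special orthogonal groups}
Every pair $SO(V)\supset SO(U)$ of the introduction has the form $G/\G_m\supset G_U/\G_m$. Indeed, up to scaling, $V$ is the space of traceless self-adjoint endomorphisms of a Hermitian $D$-space $W$ of rank two, with the quadratic form $x\mapsto x^2$; see \cite[\S15]{KMRT}. A vector spanning $U^\perp$ generates the algebra $K$. This makes $W$ a Hermitian $D_K$-space of rank one, and the stabilizer of the vector is $G_U/\G_m$.

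At a real place, $U$ is definite exactly when $D$ is ramified and $K$ is split. In that case $V$ is definite exactly when the two components of $\delta$ have the same sign.

We have $\lambda(G(F_v))=\R_{>0}$ if $V_v$ is definite, and $\lambda(G(F_v))=F_v^\times$ otherwise. The group $\lambda(G(F))$ is cut out by these local conditions. The same statements hold for $G_U$ and $U$. They follow from the classification of Hermitian forms and the Hasse--Schilling norm theorem.

\section{Weil representations for similitude dual pairs}

Fix a non-trivial character $\psi$ of $F\backslash\A$. The constructions below apply to any Hermitian $D$-space $W$ of rank $m\in\{1,2\}$. They also apply to $(W,(\ ,\ )_K)$, with $(F,E,\psi)$ replaced by $(K,L,\psi\circ\tr)$, one simple factor of $K$ at a time. The resulting objects carry an index $K$.

Give $W$ the symplectic form $\langle x,y\rangle=\tr_{D/F}(e(x,y))$. Put
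$$\tilde R=\{(h,g)\in H\times G:\nu(h)=\lambda(g)\},\qquad R=\{(z,g)\in\tilde R: z\in E^\times\}.$$
The formula $\iota(h,g)=\lambda(g)^{-1}hg$ defines a homomorphism $\tilde R\to Sp(W)$. An element of $Sp(W)$ that preserves two complementary Lagrangians $X,Y$ acts on the Schwartz space $S(X)$ by a unitarized linear change of variables. We call this action \emph{geometric}. The theta distribution is denoted by $\theta$.

Let $U(W)$ be the group of $E$-linear elements of $Sp(W)$. Choose a Hecke character $\xi$ of $E$ with $\xi|_{\A^\times}=\chi_{E/F}$. We use the following standard properties of the Weil representation $\omega_\xi$ of $U(W)$; see \cite{Ku}, \cite{HKS}.
\begin{itemize}
\item Locally it is functorial in the data $(E,W,\psi\circ\langle\ ,\ \rangle,\xi)$.
\item Let $\det x=a/\bar a$. If $\chi$ is trivial on $F^\times$, then $\omega_{\xi\chi}(x)=\chi(a)\omega_\xi(x)$.
\item If $E_v$ is split, then $\omega_\xi(x)$ is $\xi(a)$ times the geometric action attached to the two eigenspaces of $E_v$.
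\item The distribution $\theta$ is invariant under $U(W)(F)$.
\end{itemize}
For $(z,g)\in R$ we have $\det_E\iota(z,g)=(z/\bar z)^m$. Therefore
$$\omega(z,g)=\xi(z)^{-m}\,\omega_\xi(\iota(z,g))$$
does not depend on $\xi$. It is geometric at the places that split in $E$, and $\theta$ is $R(F)$-invariant. We write $\omega_u$ for the representation attached to $\psi(u\,\cdot)$.

\begin{Lem}\label{weil}
\begin{enumerate}
\item Let $(h,x)\in\tilde R(F_v)$, and let $A$ be an operator lifting $\iota(h,x)$. Then $A\omega(z,g)A^{-1}=\omega(hzh^{-1},xgx^{-1})$.
\item For $x\in G(F_v)$, the representation $(z,g)\mapsto\omega(z,xgx^{-1})$ is $\omega_{\lambda(x)}$. For $x\in G(F)$ this identification preserves $\theta$.
\item The representations $\omega$ and $\omega^K$ agree on $R_U=R\cap(E^\times\times G_U)$.
\item Suppose that $W_v=X\oplus Y$ with isotropic $D_v$-submodules $X,Y$. Let $d(h)\in G$ act by $1$ on $X$ and by $\nu(h)$ on $Y$. Then $\omega$ extends to $\tilde R(F_v)$, with $(h,d(h))$ acting geometrically. The extension does not depend on $X,Y$. If they are defined over $F$, then $\theta$ is $\tilde R(F)$-invariant.
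\end{enumerate}
\end{Lem}

\begin{proof}
Parts (1) and (2) follow from functoriality and the independence of $\xi$.

Each of $R$ and $R_U$ is an extension of $E^\times$ by a simply connected semisimple group. An automorphic character of either group is trivial if it is trivial at all places that split in $E$. Indeed, by strong approximation it factors through a Hecke character of $E$, and this Hecke character is trivial at a set of places of density one. Applying this to the ratio of $\omega$ and $\omega^K$ gives (3).

In (4) the group $G^1(F_v)$ is perfect, so its lift is unique. This lift and the geometric action of the elements $(h,d(h))$ therefore define a representation $\omega'$ of $\tilde R(F_v)=G^1(F_v)\rtimes H(F_v)$. By Witt's theorem, $\omega'$ does not depend on $X,Y$. If $E_v$ is split, a partial Fourier transform shows that $\omega'=\omega$ on $R(F_v)$.

If $X,Y$ are global, then $\omega'(\tilde R(F))$ fixes $\theta$. The argument for (3) then gives $\omega'=\omega$ on $R(\A)$. Finally, every polarized local space is a completion of a polarized global space with the same $E$ and $\psi$. Since $\omega$ and $\omega'$ are defined locally, (4) follows.
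\end{proof}

For $m=2$, the extension in (4) is the Weil representation used in \cite{GS}. If $D_{K_v}$ splits, we may take $X,Y$ to be $D_{K_v}$-submodules isotropic for $(\ ,\ )_K$. Hence in that case the extensions of $\omega$ and $\omega^K$ agree on $\tilde R\cap(H\times G_U)$.

\section{Explicit theta correspondence in rank one}

In this section $K$ is a local or global field, and $\omega$ means $\omega^K$. Put $G_K^+=\{g:\lambda(g)\in\Nm L^\times\}$. For a local character $\mu$ of $L^\times$, let $\omega[\mu]$ be the space of $L^1$-coinvariants of $\omega\otimes\mu$. It is a representation of $G_K^+$.

For unitary $\mu$, let $\pi(\mu)$ be the representation of $D_K^\times$ with parameter $\Ind\mu$. We set $\pi(\mu)=0$ if the Jacquet--Langlands transfer does not exist. If $L/K=\C/\R$, the \emph{weight} of $\mu$ is the integer $k$ such that $\mu(t)=t^k$ on $L^1$.

\subsection{The lift of a character}
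Suppose first that $K$ is local and $L=K\times K$. Then $\omega$ acts on $S(K^2)$ by
$$\omega(y,g)\phi(x)=|y_1/y_2|^{1/2}\phi(y_2^{-1}xg).$$
Let $\mu=(\mu_1,\mu_2)$ and $|\mu_1/\mu_2|=|\cdot|^r$ with $r>-1$. The Godement integral
\begin{equation}\label{god}
Z_\mu(\phi)(g)=\mu_1(\det g)|\det g|^{1/2}\int_{K^\times}\phi((0,t)g)\,(\mu_1/\mu_2)(t)\,|t|\,d^\times t
\end{equation}
identifies $\omega[\mu]$ with the principal series $I(\mu_1,\mu_2)$. Indeed, it computes the coinvariants of $C_c^\infty(K^2-0)$, and no distribution supported at $0$ has the required homogeneity.

Now let $L/K$ be a quadratic extension of number fields, and let $\mu$ be a unitary Hecke character. Put
$$\vartheta_\mu(\phi)(g)=\int_{L^1\backslash\A_L^1}\mu(ty)\,\theta(\omega(ty,g)\phi)\,dt,\qquad \Nm y=\lambda(g).$$
We extend this to a left $G_K(K)$-invariant function supported on $G_K(K)G_K(\A_K)^+$.

The next proposition is essentially known; see \cite[\S8]{GGP1} and \cite{Ch}. We derive it in our normalization.

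\begin{Prop}\label{rankone}
\begin{enumerate}
\item Let $L/K$ be a quadratic extension of local fields, and let $\mu$ be unitary. Then $\omega[\mu]$ is zero or an irreducible summand of $\pi(\mu)|_{G_K^+}$. It is non-zero exactly in the following cases:
\begin{enumerate}
\item $D_K$ is split;
\item $D_K$ is non-split, $K$ is non-archimedean, and $\mu\ne\mu^\sigma$;
\item $D_K$ is non-split, $K=\R$, and the weight of $\mu$ is non-zero and has a prescribed sign. This sign is reversed when $\psi$ is replaced by $\psi^{-1}$, or $\delta$ by $-\delta$.
\end{enumerate}
\item In the global case, let $\tp$ be an irreducible cuspidal representation of $G_K(\A_K)$ with central character $\chi_{L/K}\,\mu|_{\A_K^\times}$. The image of $\vartheta_\mu$ is not orthogonal to $\tp$ if and only if $\tp=\pi(\mu)$ and $\omega[\mu_w]\ne0$ for all $w$. In that case the image is contained in $\tp$.
\end{enumerate}
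\end{Prop}

\begin{proof}
The map $R_K\to U(W)$ is onto. So we are dealing with the dual pair $(U(1),U(2))$, where $U(1)$ is split by the trivial character. In particular, $\omega[\mu]$ in (1) is zero or irreducible.

For split $D_K$, part (1) is the construction of $\pi(\mu)$ in \cite{JL}. By the conservation relation \cite{SZ}, the first occurrences of a character of $L^1$ in the two even Witt towers add up to $4$. This gives the condition in (b). In (c) the Fock model is $\bigoplus_{i\ge0}\Sym^i\C^2$. The group $L^1$ acts on the $i$-th term with weight $\pm(i+1)$, the sign being independent of $i$.

If $\vartheta_\mu$ pairs non-trivially with $\tp$, then $\tp_w\simeq\pi(\mu_w)$ for almost all $w$. By strong multiplicity one, $\mu\ne\mu^\sigma$ and $\tp=\pi(\mu)$. Conversely, let $\mu\ne\mu^\sigma$. By \cite[Theorem 1.3]{GQT}, the lift from $U(1)$ to $U(2)$ is cuspidal, and it is non-zero if all local lifts are non-zero and $L(1,\mu/\mu^\sigma)\ne0$. The last condition always holds. This proves (2).

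It remains to identify a non-zero $\omega[\mu]$ at a place $w$ where $D_K$ ramifies. We can prescribe a Hecke character on finitely many of the compact groups $L_x^1$. So choose a Hecke character $\mu'$ that agrees with $\mu$ on $L_w^1$ and has all its local lifts non-zero. By (2), $\omega[\mu'_w]$ embeds in $\pi(\mu'_w)$. Since $\mu/\mu'_w$ factors through the norm, a twist gives the assertion for $\mu$.
\end{proof}

\subsection{The big theta lift to the torus}
Let $K$ be local. For an irreducible representation $\tp$ of $G_K$, put
$$B(\tp)=\Hom_{G_K^1}(\omega,\tp),\qquad y\cdot\ell=\tp(g)\circ\ell\circ\omega(y,g)^{-1}\quad\text{for }(y,g)\in R_K .$$
This defines an action of $L^\times$, whose $\mu$-eigenspace is $\Hom_{G_K^+}(\omega[\mu],\tp)$. If $D_K$ splits, the action extends to $H_K$ by Lemma \ref{weil}(4). In that case we fix a reflection $\epsilon\in H_K^1-L^1$.

\begin{Lem}\label{big}
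Let $\mu$ be unitary, and suppose that $\tp=\pi(\mu)\ne0$.
\begin{enumerate}
\item The eigencharacters of $B(\tp)$ are the $\mu'\in\{\mu,\mu^\sigma\}$ with $\omega[\mu']\ne0$. Each eigenspace is a line $\C c_{\mu'}$. These lines span $B(\tp)$, unless $L$ is split and $\mu=\mu^\sigma$.
\item If $\mu=\mu_0\circ\Nm$, then $D_K$ splits, and $H_K$ acts on $c=c_\mu$ by $\mu_0\circ\nu$.
\item If $L$ is split and $\mu=\mu^\sigma$, then $B(\tp)$ has a basis $c,c'$ with
$$y\cdot c'=\mu(y)\bigl(c'+\log|y_1/y_2|\;c\bigr),\qquad \epsilon\cdot c'=-c' .$$
\end{enumerate}
\end{Lem}

\begin{proof}
(1) If $L$ is a field, then $L^\times/K^\times$ is compact, and each element of $B(\tp)$ is determined by its Fourier components. The restriction of $\tp$ to $G_K^+$ is multiplicity free. It shares a constituent with $\pi(\mu')$ only if $\tp\simeq\pi(\mu')$. So Proposition \ref{rankone} gives the result.

Let $L$ be split. An element of $B(\tp)$ that vanishes on $C_c^\infty(K^2-0)$ has finite-dimensional image, and hence is zero. Now $K^2-0=N\backslash SL_2$, where $N$ is the upper unipotent group. By Frobenius reciprocity, $B(\tp)$ embeds in the finite-dimensional space of $N$-invariant functionals on $\tp^\vee$. The action of $L^1$ becomes the normalized action of the diagonal torus.

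Let $\mu'$ be an eigencharacter. After applying $\epsilon$, we may assume that its exponent $r$ is non-negative. By (\ref{god}), $\tp$ is then the unique irreducible quotient of $I(\mu_1',\mu_2')$. Hence $\mu'\in\{\mu,\mu^\sigma\}$. Both characters occur, and each eigenspace is a line. In particular, all exponents of $B(\tp)$ are unitary.

In the Bruhat filtration of $\tp^\vee$, each of the two cells contributes at most one $N$-invariant functional with unitary exponent. Here we use that transversal derivatives along the closed cell have non-unitary exponents. Thus $\dim B(\tp)\le2$, and (1) follows.

(2) The algebra splits because $\pi(\mu)\ne0$. In the model $S(X)$ of Lemma \ref{weil}(4), send $\phi$ to the function $g\mapsto(\omega(1,g)\phi)(0)$ on $SL_2$. This is a non-zero map to $\Ind\chi_{L/K}=\tp|_{SL_2}$, and it is fixed by $H_K^1$. The action of $L^\times$ on $\mu^{-1}\otimes B(\tp)$ is unipotent and is trivial on $K^\times$. Since $K^\times L^1$ has finite index in $L^\times$, our map is an eigenvector. So it is a multiple of $c$. Finally, $H_K=L^\times H_K^1$.

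(3) Take $c=Z_\mu$ and put $\mu_t=\mu\,|y_1/y_2|^t$. By (2), $Z_\mu(\phi-\omega(\epsilon,1)\phi)=0$. Therefore
$$c'(\phi)=\frac12\,\frac{d}{dt}\Big|_{t=0}Z_{\mu_t}\bigl(\phi-\omega(\epsilon,1)\phi\bigr)$$
again lies in $\tp$. The map $c'$ is $SL_2$-equivariant, and $\epsilon\cdot c'=-c'$.

For $y\in L^1$ we have $Z_{\mu_t}\circ\omega(y,1)^{-1}=|y_1/y_2|^tZ_{\mu_t}$ and $\epsilon y^{-1}=y\epsilon$. Differentiating gives the stated formula for $y\in L^1$. In particular, $c$ and $c'$ are independent. The formula extends to $L^\times$ by the finite index argument used in (2).
\end{proof}

\section{Local packets}

In Sections 5 and 6 we fix a place $v$ and drop it from the notation. Put $G^+=\{g\in G:\lambda(g)\in\Nm E^\times\}$ and $G_U^+=G_U\cap G^+$. Let $\omega[\eta]$ be the space of $E^1$-coinvariants of $\omega\otimes\eta$, and set
$$\Theta(\eta)=\ind_{G^+}^G\omega[\eta].$$
The center of $G$ acts trivially on $\Theta(\eta)$.

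Suppose that $V$ is definite. The weight $k$ of $\eta$ is even. If $k\ne0$, the Fock model shows that $\Theta(\eta)=\Sym^{|k|-2}\C^4$ for one sign of $\psi$, and that $\Theta(\eta)=0$ for the other. If $k=0$, it vanishes for both signs and the packet is empty. From now on we discard empty packets, and we choose the global character $\psi$ so that $\Theta(\eta_v)\ne0$ wherever $V$ is definite.

If $\eta^2\ne1$, then $\tau=\Ind_{E^\times}^H\eta$ is irreducible, and we put $\Pi(\tau)=\Theta(\eta)$.

If $\eta^2=1$, then $V$ is not definite, so $W$ is hyperbolic and Lemma \ref{weil}(4) applies. Choose $g_0\in G$ with $\lambda(g_0)=b$, and define
\begin{equation}\label{J}
(J\Phi)(g)=\omega(j,g_0)\,\Phi(g_0^{-1}g),\qquad\Phi\in\Theta(\eta).
\end{equation}
This is a $G$-equivariant involution, independent of $g_0$. The character $\eta$ has two extensions $\tau$ to $H$. They differ by $\sgn$ and are distinguished by the value $\tau(j)=\pm1$. We define $\Pi(\tau)$ to be the $\tau(j)$-eigenspace of $J$.

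When $V$ is not definite, $\Pi(\tau)$ is the big theta lift of $\tau$ in the sense of \cite{GS}, and it is irreducible. At finite places this is shown in \cite[\S6.1]{GS}. At archimedean places it follows from Howe duality \cite[\S5]{GS}, because $\omega[\eta]$ is unitarizable: it is a summand of $\omega$ or a unitary degenerate principal series.

\section{See-saw duality and the local restriction theorem}

In this section $\mu$ denotes a unitary character of $L^\times$, trivial on $F^\times$, with $\pi(\mu)\ne0$. If $K$ is split, then $\mu=(\mu_1,\mu_2)$ is a pair of characters of $E^\times$. The objects of Section 4 are then tensor products over the two factors.

If $U$ is definite, let $k_1,k_2$ be the weights of $\mu_1,\mu_2$. The \emph{sign condition} requires $k_1k_2>0$ when $V$ is definite, and $k_1k_2<0$ when it is not. If $U$ is not definite, the sign condition is empty.

\begin{Def}
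The character $\mu$ \emph{matches} $\tau$ if the following hold:
\begin{enumerate}
\item $\mu|_{E^\times}=\eta$;
\item $\mu$ satisfies the sign condition;
\item if $\mu=\mu_0\circ\Nm_{L/K}$, then $\tau=\mu_0\circ\nu$.
\end{enumerate}
The pair $(\tau,\pi(\mu))$ is \emph{exceptional} if $E\simeq K$, $\mu=\mu_0\circ\Nm_{L/K}$ and $\tau=(\mu_0\circ\nu)\otimes\sgn$.
\end{Def}

This agrees with Definition \ref{exc}. Indeed, $I(\mu_0,\mu_0)$ is irreducible on $SL_2(K)$, and its restriction to $G_U$ is $(\chi\circ\lambda)\otimes I$ with $\chi=\mu_0|_{F^\times}$. Any irreducible representation of $G_K$ that contains this restriction is again of the form $I(\mu_0',\mu_0')$, with $\mu_0'|_{F^\times}=\chi$.

We shall use the following observation, both locally and globally:
\begin{equation}\label{conj}
\mu|_{E^\times}=\mu^s|_{E^\times}\text{ for some }s\in\Aut(L/K)\quad\Longrightarrow\quad\mu^s\in\{\mu,\mu^\sigma\}.
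\end{equation}
It is clear when $K$ is a field. When $K$ is split, the equality $\mu_1\mu_2=\mu_1\mu_2^\sigma$ forces $\mu_2=\mu_2^\sigma$, and likewise with the indices exchanged.

\subsection{See-saw duality}
Let $x$ run over $G^+\backslash G/G_U=\lambda(G)/\lambda(G_U)$. This set has two elements if $U$ is definite and $V$ is not. Otherwise it has one element. Let $B_x(\tp)$ be the space of Section 4.2 formed with $\omega^K_{\lambda(x)}$, and put $\mathcal B=\bigoplus_xB_x(\tp)$. Mackey theory and Lemma \ref{weil}(2),(3) give
\begin{equation}\label{seesaw}
\Hom_{G_U}(\Theta(\eta),\tp)\simeq\mathcal B^\eta,
\end{equation}
where $\mathcal B^\eta$ is the $\eta$-eigenspace of $E^\times$. An element $\ell\in B_x(\tp)^\eta$ corresponds to the map
\begin{equation}\label{frob}
\Phi\longmapsto\sum_{g\in G_U^+\backslash G_U}\tp(g)^{-1}\ell(\Phi(xg)).
\end{equation}

Suppose that $\mu|_{E^\times}=\eta$ and $\tp=\pi(\mu)$. By Proposition \ref{rankone} and Lemma \ref{big}, the character $\mu$ occurs in $\mathcal B$ exactly when the sign condition holds. For definite $V$ this uses our choice of $\psi$, together with the fact that $\eta$ has weight $k_1+k_2$. When $\mu$ occurs, its eigenspace is a line $\C c_\mu$.

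Let $C_\mu:\Theta(\eta)\to\tp$ be the map corresponding to $c_\mu$. By functoriality, it is independent of the representatives $x$ up to a scalar. We put $C_\mu=0$ if the sign condition fails.

\subsection{The restriction theorem}

\begin{Thm}\label{local}
Let $\tp=\pi(\mu)$ be as above.
\begin{enumerate}
\item The space $\Hom_{G_U}(\Pi(\tau),\tp)$ has dimension at most one. It is non-zero if and only if some $\Aut(L/K)$-conjugate of $\mu$ matches $\tau$, or $(\tau,\tp)$ is exceptional.
\item Let $\mu|_{E^\times}=\eta$. Then $C_\mu$ is non-zero on $\Pi(\tau)$ if and only if $\mu$ matches $\tau$.
\item If moreover $\eta^2=1$, then $C_\mu\circ J$ and $C_{\mu^\sigma}$ differ by a non-zero scalar.
\end{enumerate}
\end{Thm}

\begin{proof}
Every eigencharacter of $\mathcal B$ is a conjugate of $\mu$. So we may assume that $\mu|_{E^\times}=\eta$ and that the sign condition holds, since otherwise $\mathcal B^\eta=0$ or we may pass to a conjugate. By (\ref{conj}), $\mathcal B^\eta$ lies in the sum of the generalized eigenspaces of $\mu$ and $\mu^\sigma$.

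We first prove (3). If $U$ is not definite, take $g_0\in G_U$ in (\ref{J}). By (\ref{frob}), $J$ acts on $\mathcal B^\eta$ by
$$\ell\mapsto\tp(g_0)^{-1}\circ\ell\circ\omega(j,g_0).$$
By Lemma \ref{weil}(1) over $K$, this exchanges the eigenspaces of $\mu$ and $\mu^\sigma$. When $D_K$ splits, it is the action of $j^{-1}\in H_K$. If $U$ is definite, then $b<0$, so $J$ exchanges the two summands of $\mathcal B$. These summands are $\C c_\mu$ and $\C c_{\mu^\sigma}$. This proves (3).

For (1) and (2) there are three cases.

\emph{Case 1: $\eta^2\ne1$.} Only $\mu$ contributes to $\mathcal B^\eta$. Its generalized eigenspace is a line, unless $E$ and $K$ are both split and exactly one $\mu_i$ is $\sigma$-invariant. In that situation it is a plane, on which $E^\times$ acts non-semisimply by Lemma \ref{big}(3). So in all cases $\mathcal B^\eta=\C c_\mu$.

\emph{Case 2: $\eta^2=1$ and $\mu\ne\mu^\sigma$.} If $K$ is split, then neither $\mu_i$ is $\sigma$-invariant. Hence $\mathcal B^\eta=\C c_\mu\oplus\C c_{\mu^\sigma}$, and $J$ exchanges the two lines. Each eigenspace of $J$ is therefore a line, and $c_\mu$ has a non-zero component in both.

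\emph{Case 3: $\mu=\mu_0\circ\Nm_{L/K}$.} By Lemma \ref{big}(2), $c_\mu$ is an eigenvector of $J$ with eigenvalue $\mu_0(b)=\pm1$. So $C_\mu$ is non-zero on $\Pi(\mu_0\circ\nu)$ and vanishes on the other member of the packet. It remains to compute $\mathcal B^\eta$.
\begin{itemize}
\item If $E$ is a field and $E\not\simeq K$, then $\mathcal B=\C c_\mu$.
\item If $E$ is split and $K$ is a field, then $\log|y_1/y_2|$ is non-zero on $E^\times$. Hence $\mathcal B^\eta=\C c$.
\item If $E\simeq K$ is a field, then $E^\times$ embeds in $L^\times=K^\times\times K^\times$ by $z\mapsto(z,\bar z)$. The logarithm vanishes on $E^\times$, so $\mathcal B^\eta=\C c\oplus\C c'$. The element $j\in L^\times\epsilon$ acts by opposite scalars on $\C c$ and on the quotient by $\C c$.
\item If $E$ and $K$ are both split, use the same reflection $\epsilon\in H$ in the two factors. Then $\mathcal B^\eta$ has the basis
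$$c\otimes c,\qquad c\otimes c'-c'\otimes c,$$
on which $\epsilon$ acts by $1$ and $-1$ respectively.
\end{itemize}
Thus the second eigenvalue of $J$ occurs exactly when $E\simeq K$, and then it occurs once.
\end{proof}

\begin{Remark}
The exceptional pairs are given multiplicity zero in \cite[\S8.2]{GS}. For split $E$ and $K$ over a $p$-adic field, $\Pi(\sgn)$ is also a Saito--Kurokawa representation. Our answer in that case agrees with the branching law of \cite{GG}.
\end{Remark}

\section{Global packets and the global see-saw identity}

\subsection{Global packets}
Let
$$\Theta(\eta)=\otimes_v\Theta(\eta_v)=\ind_{G(\A)^+}^{G(\A)}\omega[\eta].$$
By the Hasse norm theorem, $G(F)\cap G(\A)^+=G(F)^+$. For $\Phi\in\Theta(\eta)$ define an automorphic form on $G(\A)$ by the finite sum
$$\varphi_\Phi(g)=\sum_{\gamma\in G(F)^+\backslash G(F)}\theta_\eta(\Phi(\gamma g)),\qquad
\theta_\eta(\phi)=\int_{E^1\backslash\A_E^1}\eta(t)\,\theta(\omega(t,1)\phi)\,dt .$$

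Let $\tau=\otimes\tau_v$, with $\tau_v$ unramified for almost all $v$. If $\eta^2=1$, we require that $\prod_v\tau_v(j)=1$; this says that $\tau$ is automorphic. The \emph{automorphic members} of the packet are the representations $\Pi(\tau)=\otimes\Pi(\tau_v)\subset\Theta(\eta)$, realized by $\Phi\mapsto\varphi_\Phi$. This is the global theta lift of $\tau$, written with $E^1$ in place of the full isometry group. Corollary \ref{nonzero} shows that the realization is non-zero.

If $\eta^2=1$, then $V$ is nowhere definite, so $W$ is hyperbolic over $F$. Taking $g_0\in G(F)$ in (\ref{J}) and using Lemma \ref{weil}(4), we obtain
\begin{equation}\label{Jinv}
\varphi_{J\Phi}=\varphi_\Phi,\qquad J=\otimes_vJ_v .
\end{equation}

\subsection{The period}
Let $\tp$ be an irreducible unitary cuspidal representation of $G_K(\A_K)$ whose central character is trivial on $\A^\times$. We restrict its functions to $G_U(\A)$.

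\begin{Thm}\label{explicit}
The period $P$ is non-zero on $\Pi(\tau)\boxtimes\ol\tp$ if and only if $K\ne E$ and $\tp=\pi(\mu)$ for a Hecke character $\mu$ of $L$ such that $\mu_v$ matches $\tau_v$ for every $v$. In that case there is a constant $a\ne0$ such that
$$P(\varphi_\Phi,f)=a\,\langle C_\mu\Phi,f\rangle,\qquad C_\mu=\otimes_vC_{\mu_v},\quad\Phi\in\Pi(\tau),\ f\in\tp .$$
\end{Thm}

\begin{proof}
We ignore positive constants coming from measures. Let $x$ run over
$$G(F)^+\backslash G(F)/G_U(F)=\prod_v\lambda(G(F_v))/\lambda(G_U(F_v)).$$
For $\Phi\in\Theta(\eta)$, unfolding and Lemma \ref{weil}(2),(3) give
$$P(\varphi_\Phi,f)=\sum_x\ \sum_{g\in G_U(\A)^+\backslash G_U(\A)}\ \int_{\A^\times E^\times\backslash\A_E^\times}\eta(z)\,T_x(\Phi(xg),\tp(g)f)(z)\,dz .$$
Here, for $y\in\A_L^\times$ and any $g'\in G_K(\A_K)$ with $\lambda(g')=\Nm y$,
$$T_x(\phi,f)(y)=\int_{G_K^1(K)\backslash G_K^1(\A_K)}\theta\bigl(\omega^K_{\lambda(x)}(y,g_1g')\phi\bigr)\,\ol{f(g_1g')}\,dg_1 .$$
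The sums are finite. The integrals converge absolutely because $f$ is cuspidal.

Suppose that $K=E$. Then $L$ is split, and the theta series is a sum over $K^2$, on which $SL_2(K)$ acts linearly. Every stabilizer contains a maximal unipotent subgroup. So $T_x=0$ by cuspidality.

Suppose that $K\ne E$. Then $\A_K^\times L^\times\backslash\A_L^\times$ is compact, and
$$T_x(\phi,f)(y)=\sum_\mu\langle\vartheta_\mu(\phi),f\rangle\,\mu(y)^{-1},$$
where $\vartheta_\mu$ is formed with $\omega^K_{\lambda(x)}$. By Proposition \ref{rankone}(2), only the $\mu$ with $\pi(\mu)=\tp$ contribute. The integral over $z$ retains those with $\mu|_{\A_E^\times}=\eta$.

Fix such a $\mu$. If the sign condition fails at some place, then $\vartheta_\mu=0$ for every $x$. Otherwise $\vartheta_\mu\ne0$ for exactly one $x$. For that $x$ it is a non-zero multiple of $\otimes c_{\mu_v}$, because the local eigenspaces are lines. Comparing with (\ref{frob}), we get
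$$P(\varphi_\Phi,f)=\sum_\mu a_\mu\langle C_\mu\Phi,f\rangle,\qquad a_\mu\ne0 .$$

If $\eta^2\ne1$, this sum has at most one term, by (\ref{conj}).

If $\eta^2=1$, the sum is empty or consists of two terms, $\mu$ and $\mu^\sigma$. By Theorem \ref{local}(3), it then equals $a_\mu\langle C_\mu(1+\kappa J)\Phi,f\rangle$ for some scalar $\kappa$. Assume that $C_\mu\ne0$. Then $C_\mu$ and $C_\mu J$ are independent, because $\mu_v\ne\mu_v^\sigma$ for some $v$. Now (\ref{Jinv}) gives $(1-\kappa)(C_\mu J-C_\mu)=0$, so $\kappa=1$. On $\Pi(\tau)$ we have $J=1$, and the period is $2a_\mu\langle C_\mu\Phi,f\rangle$.

In both cases Theorem \ref{local}(2) completes the proof.
\end{proof}

\begin{Cor}\label{nonzero}
The map $\Phi\mapsto\varphi_\Phi$ is non-zero on $\Pi(\tau)$.
\end{Cor}

\begin{proof}
Diagonalize $W$, so that $K=F\times F$. Let $S$ consist of the places where $D$ ramifies, the places where $\tau_v$ is a character non-trivial on $H^1(F_v)$, and one further finite place.

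Take $\mu=(\mu_1,\eta\mu_1^{-1})$. For $v\in S$, prescribe the Hecke character $\mu_1$ on the maximal compact subgroup of $E_v^1$, so that neither component of $\mu_v$ is $\sigma$-invariant and the sign condition holds. Where $V$ is definite this is possible because the weight of $\eta_v$ has absolute value at least $2$. Then $\pi(\mu)$ is non-zero and cuspidal, and $\mu_v$ matches $\tau_v$ for all $v$. So the period against $\pi(\mu)$ is non-zero.
\end{proof}

\section{The main global theorem}

At a place that splits in $K$, the character $\mu_v$ may have four conjugates. So the passage from local to global matching needs an argument.

\begin{Lem}\label{match}
Let $K\ne E$. Suppose that $\Hom_{G_U(F_v)}(\Theta(\eta_v),\tp_v)\ne0$ for almost all $v$. Then $\tp=\pi(\mu)$ for a Hecke character $\mu$ with $\mu|_{\A_E^\times}=\eta$.
\end{Lem}

\begin{proof}
By (\ref{seesaw}), $B(\tp_w)\ne0$ for almost all places $w$ of $K$. If $L_w$ is a field, then $B(\tp_w)$ contains an eigenvector. So $\tp_w$ is infinite-dimensional and dihedral with respect to $L_w$. By strong multiplicity one, $\tp\simeq\tp\otimes\chi_{L/K}$. Hence $\tp=\pi(\mu)$ for some $\mu$, by \cite{LL}. The character $\mu$ is unitary and trivial on $\A^\times$.

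Let $E'$ be the third quadratic subalgebra of $L$. It is a field, and it is isomorphic to $E$ exactly when $K$ is split. Let $\alpha$ and $\beta$ be the restrictions of $\mu$ to $\A_E^\times$ and $\A_{E'}^\times$. For split $K$ we have $\alpha=\mu_1\mu_2$ and $\beta=\mu_1\mu_2^\sigma$. Let $\rho_\alpha,\rho_\beta$ be the induced orthogonal representations of the Weil group of $F$. We claim that, at almost every Frobenius element,
$$(\tr\rho_\eta-\tr\rho_\alpha)(\tr\rho_\eta-\tr\rho_\beta)=0 .$$

If $v$ is inert in $E$, both traces in the first factor vanish. Otherwise we use that $\eta_v$ is the restriction of a conjugate of $\mu_v$, by Theorem \ref{local}. If $v$ is inert in $K$, this gives $\eta_v=\alpha_v^{\pm1}$. If $v$ splits in $K$, it gives $\eta_v\in\{\alpha_v^{\pm1},\beta_v^{\pm1}\}$. This proves the claim.

By the density theorem of Chebotarev and Hecke, the identity holds on the compact closure of the image of the Weil group. Write $m$ for $\dim\Hom$. Integrating the identity gives
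$$m(\rho_\eta,\rho_\eta)+m(\rho_\alpha,\rho_\beta)=m(\rho_\eta,\rho_\alpha)+m(\rho_\eta,\rho_\beta).$$

If $m(\rho_\eta,\rho_\alpha)>0$, then $\eta=\alpha^{\pm1}$. Otherwise $m(\rho_\eta,\rho_\beta)\ge m(\rho_\eta,\rho_\eta)$. Both $\rho_\eta$ and $\rho_\beta$ are two-dimensional and multiplicity free, so they are isomorphic. Taking determinants gives $E'\simeq E$. Hence $K$ is split and $\eta=\beta^{\pm1}$.

In every case, $\eta$ is the restriction of a global conjugate of $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\pi$ be a summand of the restriction of $\tp$. We may take $\tp$ to be unitary.

If $P\ne0$, then the local Hom spaces are non-zero. Theorem \ref{explicit} shows that $K\ne E$ and that $\mu_v$ matches $\tau_v$ for all $v$. So no place is exceptional.

Conversely, assume that (\ref{old}) holds and that no place is exceptional. By Lemma \ref{match}, $\tp=\pi(\mu)$ with $\mu|_{\A_E^\times}=\eta$. By Theorem \ref{local}(1), some conjugate of $\mu_v$ matches $\tau_v$. By (\ref{conj}) this conjugate is $\mu_v$ or $\mu_v^\sigma$, so $\mu_v$ itself matches $\tau_v$. Thus $C_{\mu_v}$ spans the line $\Hom_{G_U(F_v)}(\Pi_v,\tp_v)$.

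The restriction of $\tp_v$ to $G_U(F_v)$ is a finite direct sum of irreducible representations, and $\Hom(\Pi_v,\pi_v)\ne0$. It follows that $\pi_v$ occurs exactly once in $\tp_v$, and that $C_{\mu_v}(\Pi_v)=\pi_v$.

Hence $C_\mu(\Pi)$ is the only copy of $\pi$ in the semisimple $G_U(\A)$-module $\tp$. Restriction of functions maps this copy onto the given space $\pi$. Taking $f=C_\mu\Phi\ne0$ in Theorem \ref{explicit} gives a non-zero period.
\end{proof}

The conditions in Theorem \ref{main} depend only on the isomorphism class of $\pi$. So they also decide whether $P$ is non-zero on the whole $\pi$-isotypic part of the cuspidal spectrum.

\section{Failure of the weak Ichino--Ikeda conjecture}

\subsection{Packets of $\theta_{10}$ type}

\begin{Cor}\label{many}
Suppose that $P\ne0$ on $\Pi(\tau)\boxtimes\ol\pi$, and that the character $\mu$ of Theorem \ref{explicit} has finite order. Then the packet has infinitely many cuspidal members $\Pi'$ such that $(\Pi',\pi)$ satisfies $(\ref{old})$ and $P$ vanishes on $\Pi'\boxtimes\ol\pi$.
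\end{Cor}

\begin{proof}
By Chebotarev's theorem, infinitely many finite places $v$ split completely in $L$ and satisfy $\mu_v=1$. At these places $\tau_v=1$ and $\pi_v=I_v$. Twist $\tau$ by $\sgn$ at a non-zero even number of them. The resulting representation $\Pi'$ is automorphic. As $\mu$ has finite order, $V$ is nowhere definite, and $\Pi'$ is cuspidal by \cite[\S11]{GS}.

The modified places are exceptional. So the local Hom spaces remain non-zero by Theorem \ref{local}, and the period vanishes by Theorem \ref{main}.
\end{proof}

The hypothesis can be met for every $E$ and every $K\ne E$. Take $D$ split, $\eta=1$ and $\tau=1$. Let $\mu=\kappa/\kappa'$, where $\kappa$ is a cubic Hecke character of $L$ and $\kappa'$ is its conjugate over $E$. Choose $\kappa$ to be non-trivial at exactly one of the four places above some totally split place of $F$. Then $\pi(\mu)$ is cuspidal, and every $\mu_v$ matches the trivial character.

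Here is an explicit example. Let $F=\Q$, $E=\Q(\sqrt{-23})$ and $K=\Q\times\Q$. Let $\mu=(\gamma,\gamma^{-1})$, where $\gamma$ is a cubic character of the class group of $E$. The primes $59=6^2+23$ and $101=3^2+23\cdot2^2$ split into principal ideals. So we may take $\Pi'=\Pi(\sgn_{59}\sgn_{101})$. Both groups are split, $\pi$ is tempered, and the parameters are
\begin{equation}\label{example}
\Psi_1=\chi_{E/\Q}\boxtimes[2]\oplus[2],\qquad\Psi_2=\chi_{E/\Q}\oplus\rho_\gamma\oplus[1].
\end{equation}

\subsection{The ratio of $L$-functions}

\begin{Lem}\label{ratio}
Let $\chi\ne1$ be a quadratic character, and let $\rho$ be an irreducible orthogonal Artin representation of dimension two. Let $k,k'$ be consecutive positive integers, in either order, with $k$ even. Suppose that $\Psi_1,\Psi_2$ are, in some order,
$$\Psi_{sp}=\chi\boxtimes[2]\oplus[k],\qquad\Psi_{o}=\chi\oplus\rho\oplus[k'].$$
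Then $\mathcal L(s)$ is holomorphic and non-zero at $s=0$.
\end{Lem}

\begin{proof}
At $s=0$, every factor of $\mathcal L(s)$ is a completed Artin $L$-function evaluated at an integer. For a non-trivial irreducible representation, such a value is finite and non-zero. A constituent $1\boxtimes[r]$ with $r\ge2$ contributes a double pole.

Put $l=\min(k,k')$. The representation $\Psi_{sp}\otimes\Psi_o$ has $1+l$ constituents of this kind. The representation $\Sym^2\Psi_{sp}\oplus\wedge^2\Psi_o$ has $1+k/2+(k'-1)/2=1+l$ of them, and it does not contain $1\boxtimes[1]$. So the poles cancel exactly.
\end{proof}

The lemma applies to (\ref{example}). This proves the last assertion of Theorem \ref{false}.

\subsection{Arbitrary dimension}
We now prove Theorem \ref{false} for all $n\ge4$. The Arthur parameter of a cuspidal representation is read off from its Satake parameters. We write $[M]=M(\Q)\backslash M(\A)$. For a quadratic space $Y$, let $\theta_Y$ denote the theta kernel for $O(Y)$ and the metaplectic cover of $SL_2$, formed with the standard additive character.

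\emph{Step 1: an integral on $SL_2$.}
Put $\Delta=229$ if $n$ is even, and $\Delta=-23$ if $n$ is odd. The field $E=\Q(\sqrt\Delta)$ has class number three. Let $\gamma$ be a cubic character of its class group.

We apply Section 4 to $E/\Q$ and the split quaternion algebra. Scale the Hermitian form so that $\omega$ restricts to the Weil representation for $X=\langle1,-\Delta\rangle$. Let $\epsilon$ be the reflection in the second coordinate.

The restrictions of the functions $\vartheta_\gamma(\phi)$ form a cuspidal representation $\pi_0=\otimes\,\omega[\gamma_v]$ of $SL_2(\A)$. It is irreducible, since no $\gamma_v$ has order two on $E_v^1$. It has a non-zero Fourier coefficient at every element of $\Nm E^\times$. For $\Delta=229$ these elements include $-1$, and $\pi_{0,\infty}$ is an irreducible principal series. For $\Delta=-23$, the representation $\pi_{0,\infty}$ has lowest weight $1$.

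Let $S$ be a non-empty finite set of primes of even cardinality. Suppose that $\phi$ is odd under $\epsilon$ at the primes in $S$, and even at all other places. Expand $\theta_X(\phi)$ in characters of $[E^1]$. Only the terms of $\gamma$ and $\gamma^{-1}$ can pair with $\pi_0$, and they are equal because $\epsilon\phi=\phi$. Hence
\begin{equation}\label{tri}
\int_{[SL_2]}\theta_X(\phi)\,\bar f=2\,\langle\vartheta_\gamma(\phi),f\rangle,\qquad f\in\pi_0 .
\end{equation}

If $\gamma_v\ne1$, then $c_{\gamma_v}$ and $\epsilon\cdot c_{\gamma_v}$ are independent. So $c_{\gamma_v}$ is non-zero on both even and odd functions. If $\gamma_v=1$, then $c_{\gamma_v}$ is non-zero only on even functions, by Lemma \ref{big}(2). Thus (\ref{tri}) is non-zero for some $\phi,f$ if and only if $\gamma_v\ne1$ for all $v\in S$.

Let $\pi_S$ be the space of theta series of the line $\langle|\Delta|\rangle$ whose Schwartz functions are odd exactly at $S$. It is an irreducible genuine cuspidal representation of weight $1/2$. Put
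$$(\pi_V,\pi_U)=(\pi_S,\ol{\pi_0})\quad(n\text{ even}),\qquad(\pi_V,\pi_U)=(\pi_0,\pi_S)\quad(n\text{ odd}).$$
In both cases the integrals (\ref{tri}) are the integrals
\begin{equation}\label{FJ}
\int_{[SL_2]}\ol{f_V}\;\theta_{\langle1\rangle}(\phi_1)\,f_U,\qquad f_V\in\pi_V,\ f_U\in\pi_U .
\end{equation}

\emph{Step 2: the lifts.}
Let $U_0$ be a positive definite space of dimension $n-2$ that contains $\langle1,|\Delta|\rangle$. Let $\mathcal H$ be the hyperbolic plane, and put
$$V_0=U_0\oplus\langle1\rangle,\qquad U=U_0\oplus\mathcal H,\qquad V=V_0\oplus\mathcal H .$$
Let $d$ be the discriminant of whichever of $U,V$ has even dimension. We choose $U_0$ so that $d\Delta$ is not a square. For $n=4$ this is automatic, since then $d=-229$.

Let $\Pi$ be the theta lift of $\pi_V$ to $O(V)$, and let $\pi$ be the theta lift of $\pi_U$ to $O(U)$.

Both lifts are non-zero. To see this, let $Y=Y_0\oplus\mathcal H$ and use the mixed model $S(Y_0(\A))\otimes S(\A^2)$. Let $x\in Y_0$ have length $t\ne0$. The $x$-th Fourier coefficient of the lift of $f$ is
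$$\int_{N(\A)\backslash SL_2(\A)}(\omega_{Y_0}(g)\phi_0)(x)\;\phi'((0,1)g)\;\ol{W_{f,t}(g)}\,dg,$$
where $W_{f,t}$ is the $t$-th Whittaker function of $f$. The map $g\mapsto(0,1)g$ is injective on $N\backslash SL_2$. So this integral is non-zero for suitable $\phi_0,\phi'$ whenever $W_{f,t}\ne0$. We may take $t=|\Delta|$ for $\pi_S$, and $t=1$ for the other representation.

Both lifts are cuspidal, by the tower property \cite{R}. Indeed, the Weil representation of a positive definite real space of dimension $m$ contains only lowest weight modules of weight at least $m/2$. So the lifts to $O(V_0)$ and $O(U_0)$ vanish.

A non-zero cuspidal theta lift of an irreducible cuspidal representation is irreducible. It is the tensor product of the small local lifts, and it lifts back to the original representation; see \cite{M}, \cite{JS}.

By \cite{SZ}, the ranks of the first occurrences of $\pi_v$ and $\pi_v\otimes\det$ add up to $\dim U\ge4$. So $\pi_v\otimes\det$ does not occur in the correspondence with $SL_2$. The same holds for $\Pi_v$. Consequently $\Pi$ and $\pi$ remain irreducible on the special orthogonal groups. Moreover, for $f\in\pi$, the integrals of $\theta_U\bar f$ over $[SO(U)]$ and over $[O(U)]$ are proportional.

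By the unramified theta correspondence, the parameters of $\Pi$ and $\pi$ are those of Lemma \ref{ratio}, with
$$\chi=\chi_{d\Delta},\qquad\rho=\chi_d\otimes\rho_\gamma,\qquad\{k,k'\}=\{n-2,n-3\}.$$
Here $\chi_a$ is the character attached to $\Q(\sqrt a)$. This gives assertion (2) of Theorem \ref{false}.

\emph{Step 3: the period.}
On $O(U)$ we have $\theta_V=\theta_U\,\theta_{\langle1\rangle}$. By cuspidality we may exchange the integrals over $[SO(U)]$ and $[SL_2]$. It follows that $P$ is non-zero on $\Pi\boxtimes\ol\pi$ if and only if (\ref{FJ}) is non-zero.

Let $S_0$ consist of two primes at which $\gamma$ is non-trivial. Let $p,q$ be odd primes that split in $E$ and at which $\gamma$ is trivial. For $S=S_0$ the period is non-zero, so all the local Hom spaces are non-zero. From now on take $S=S_0\cup\{p,q\}$. Then the period vanishes, which is assertion (3). The local components have changed only at $p$ and $q$.

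\emph{Step 4: the Hom spaces at $p$ and $q$.}
It suffices to treat $p$. The representation $\pi_{0,p}$ is the principal series $\Ind 1$ of $SL_2(\Q_p)$. The map $c'$ of Lemma \ref{big}(3) is non-zero on odd functions. So it gives a non-zero map $\pi_{U,p}\otimes\omega_{\langle1\rangle}\to\pi_{V,p}$. Composing with $\omega_U\to\pi_{U,p}\boxtimes\pi_p$, we get a non-zero map
$$\omega_V=\omega_U\otimes\omega_{\langle1\rangle}\longrightarrow\pi_{V,p}\boxtimes\pi_p .$$
This yields a non-zero $O(U_p)$-map from the big theta lift of $\pi_{V,p}$ to $\pi_p$. It remains to see that this big lift is irreducible, so that it equals $\Pi_p$.

For even $n$ this holds because the odd Weil representation is supercuspidal \cite{MVW}.

For odd $n$, the Jacquet module $(\omega_V)_N$ is the Schwartz space of the isotropic cone of $V_p$. By Frobenius reciprocity, the big lift of $\Ind1$ is the largest quotient of this space on which the torus acts by $|\cdot|$. The vertex of the cone carries the character $\chi_d|\cdot|^{(n+1)/2}$, so it does not contribute. Hence the big lift is a quotient of a unitary degenerate principal series, realized on homogeneous functions on the punctured cone. It is therefore semisimple, and it is irreducible by Howe duality.

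This proves assertion (1) and completes the proof of Theorem \ref{false}. \qed

\end{document}
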